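\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\kk{\mathbf k}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cT{\mathcal T}\def\cW{\mathcal W}
\def\II{\mathrm{II}}
\def\cHom{\mathcal Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title[Balanced curves in every characteristic]
{Balanced curves on Fano complete intersections in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano complete intersection of dimension at least 3, in any
characteristic, containing a free rational curve. We show that every smooth
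projective curve embeds in $X$ with balanced normal bundle in every sufficiently
large degree, and so can be deformed through the expected number of general
points. There is exactly one exception: rational curves in characteristic 2, when
the Gauss map of $X$ has zero differential. There we find the optimal normal
bundle. The proof deforms Frobenius covers, and gives a criterion that applies to
all separably rationally connected varieties.
\end{abstract}
\maketitle

Through $n+3$ general points of $\P^n$ there passes a rational normal curve, as a
count of parameters predicts. The \emph{interpolation problem} asks whether such
counts remain correct for other curves and other ambient varieties. Let $X$ be
smooth and projective of dimension $m\geq3$, over an algebraically closed field of
characteristic $p\geq0$. The deformations of a smooth curve $C\subset X$ of genus
$g$ are expected to pass through $q$ general points exactly when
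\begin{equation}\label{count}
(m-1)q\leq\chi(N_C)=-K_X\cdot C+(m-3)(1-g).
\end{equation}
In large degree they do so, and separably, if the normal bundle $N_C$ is
\emph{balanced}. For $g=0$ this means that the degrees of its summands differ by at
most 1. See \S\ref{bal} for any genus.

For Brill--Noether curves in $\P^n$ the problem was solved by Larson and Vogt
\cite{LV}. Coskun and Riedl \cite{CR} found balanced rational curves of degree up to
about $n$ on general Fano complete intersections in $\P^n$. Ran \cite{R1} reached
high degrees on a general hypersurface of degree $d$. He obtained all degrees
$e\geq n-1$ when $d=n$, and certain arithmetic progressions when $d<n$, where he
suggested that all large $e$ should occur. His sequel \cite{R2} treats higher
genus, again with numerical restrictions when $d<n$. See \cite{Mi} for restricted
tangent bundles and \cite{CLV} for a survey. These constructions choose the curve and
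the hypersurface together, so they give no information about a given $X$.

Here we work on a given $X$, in any characteristic. The main results are these.
\begin{itemize}
\item Let $X$ be a smooth Fano complete intersection containing a free rational
curve, and $Z$ any smooth projective curve. Then $X$ contains a balanced curve
isomorphic to $Z$ of every sufficiently large degree, unless $p=2$, $Z=\P^1$ and the
Gauss map of $X$ has zero differential (Theorem \ref{ci}). So \eqref{count} is the
exact condition for separable interpolation in large degree (Corollary
\ref{interp}).
\item The exception does occur. The exceptional hypersurfaces are those of the form
$\sum x_iG_i^2=0$. On an exceptional $X$, all summands of the normal bundle of a
smooth rational curve have the same parity, and in large degree the most balanced
bundle allowed by this condition is attained.
\item Let $X$ be any separably rationally connected variety with $p>2$, and $\beta$
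the class of a very free curve. Large multiples of $\beta$ contain balanced curves of
every genus if the maximal slope of $T_X$, computed over all Frobenius pullbacks, is
less than $-K_X\cdot\beta/(m-1)$. If it is greater, they contain no balanced rational
curves (Theorem \ref{general}, which also covers $p=2$).
\end{itemize}

The existence of a free rational curve is clearly necessary when $g=0$. It is known
for all smooth Fano complete intersections if $p=0$, and for those of index at least 2
if $p$ exceeds the degrees of the equations \cite{STZ}. It is also known for general
ones in every characteristic \cite{CZ,Ti}. General complete intersections are not
exceptional, so Ran's suggestion is correct in every characteristic. We do not address
whether a free curve always exists \cite[Question 2]{ST}. Nor do we estimate the degree
from which our results hold, or study inseparable families.

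The idea of the proof is as follows. Composing a curve with the Frobenius map makes its
derivative vanish. If we then deform it along a vector field $\xi$, the tangent lines
tend to the derivative $\nabla\xi$ for the canonical connection. So the normal bundle
specializes to the cokernel of $\nabla\xi$, which we can control by linear algebra on
the curve (\S\ref{frob}). For $p>2$, simple zeros of $\nabla\xi$ supply enough
elementary modifications to balance the bundle. For $p=2$ the cokernel is a Frobenius
pullback, and the parities of its summands can be changed only by attaching tails
(\S\ref{cases}). In \S\ref{two} we construct the required tail from the second
fundamental form.

Tails are handled in \S\ref{combs} by a variant of the theorem on combs in \cite{R1}.
Our tails need not be balanced, because we prescribe the map on a thickening of each
one. The same device gives, in \S\ref{tangent}, the estimate on restricted tangent
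bundles from which the construction starts. That estimate is a positive characteristic
counterpart of results of Lehmann and Riedl \cite{LR}. Characteristic 0 is deduced in
\S\ref{cisec} by reduction modulo $p$.

\section{Preliminaries}
The ground field $\kk$ is algebraically closed, of characteristic $p>0$ unless stated
otherwise. Throughout, $X$ is smooth and projective of dimension $m\geq3$, we put
$r=m-1$, and $Z$ is a smooth projective curve of genus $g$. Curve classes are numerical.
For an immersion $f:Z\to X$ we write $N_f=f^*T_X/T_Z$.

\subsection{Balanced bundles}\label{bal}
A bundle $N$ on $Z$ is \emph{balanced} if, for a general line bundle $A$ of any given
degree, $H^0(N\otimes A)$ or $H^1(N\otimes A)$ vanishes. Only two degrees need to be
tested, so this is an open condition. It is preserved by duality. An immersion is
balanced if its normal bundle is. A bundle on $\P^1$ is \emph{perfectly balanced} if all
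its summands have the same degree.

A direct sum of line bundles of degrees $b$ and $b+1$ is balanced. The same holds if we
also allow semistable summands of rank 2 and slope $b$ or $b+1$. This follows from
Raynaud's theorem \cite[\S1]{Ra}: a semistable bundle of rank 2 and slope $g-1$, twisted
by a general line bundle of degree 0, has no cohomology.

Let $N'$ be a bundle on $Z$, and $N$ a bundle on $Z$ defined over an extension of $\kk$.
We write $N\preceq N'$ if they have the same rank and degree and
\[h^0(N\otimes A)\leq h^0(N'\otimes A)\quad\text{for every line bundle $A$ on $Z$.}\]
If $N'$ is balanced, then so is $N$. On $\P^1$ the relation says that the splitting type
$(b_j)$ of $N$ is majorized by the type $(b'_j)$ of $N'$. Thus the $b_j$ lie between the
least and greatest $b'_j$, and $\sum\Phi(b_j)\leq\sum\Phi(b'_j)$ for convex $\Phi$.

Balancedness and splitting types are constructible conditions. So it will always suffice
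to construct curves over an extension of $\kk$.

\subsection{Prescribing quotients}
\begin{lem}\label{quot}
Let $E,M$ be bundles on a smooth projective curve with $\rk E=\rk M+1$. Let $D\geq0$ be a
divisor such that $\cHom(E,M)(-D)$ is globally generated and has $H^1=0$. Then every
surjection $E|_D\to M|_D$ extends to a surjection $E\to M$.
\end{lem}
\begin{proof}
The extensions form an affine space that maps onto $\mathrm{Hom}(E_t,M_t)$ for every
$t\notin D$. In the latter space, the nonsurjective maps have codimension 2.
\end{proof}

\subsection{Free curves}\label{free}
We use the following facts from \cite[II.3, II.7]{Ko}. For nonconstant $f:\P^1\to X$, let
$a_{\max}(f)$ and $a_{\min}(f)$ be the extreme degrees of the summands of $f^*T_X$. The
curve is \emph{free} if $a_{\min}\geq0$ and \emph{very free} if $a_{\min}>0$. At a free
curve, $\Mor(\P^1,X)$ and its evaluation map are smooth, and a general deformation avoids
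any given subset of codimension 2. A general deformation of a very free curve is an
embedding.

Two very free curves $f_1,f_2$ can be moved to meet. Whenever they meet, their one-point
union has a smoothing over $\kk[[s]]$. By semicontinuity, its general fibre $f$ satisfies
\begin{equation}\label{glue}
a_{\max}(f)\leq a_{\max}(f_1)+a_{\max}(f_2),\qquad
a_{\min}(f)\geq a_{\min}(f_1)+a_{\min}(f_2).
\end{equation}

Call a free immersion \emph{generic} if small deformations do not change the type of its
normal bundle. Balanced free immersions are generic. A generic immersion can be moved
through a general point of $X$ without changing that type.

\section{Bundles on thick combs}\label{combs}
Let $t_1,\dots,t_k\in Z$ be distinct points, $k\geq0$, and let $z$ denote a local
coordinate at any one of them. Let $S$ be the blowup of $Z\times\mathrm{Spec}\,\kk[[s]]$ at
the points $(t_i,0)$. Its special fibre is the comb $S_0=Z+\sum T_i$. The function $u=s/z$
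maps a neighborhood of $T_i$ to $\P^1$ and identifies $T_i$ with $\P^1$. Near the node,
$T_i=\{z=0\}$ and $Z=\{u=0\}$.

\begin{lem}\label{extend}
Let $Y=\kappa Z+l\sum T_i$ with $1\leq\kappa\leq l$, and let $\phi:Y\to X$ be a morphism.
Suppose $\phi^*T_X$ is a sum of line bundles of degree $\geq lk+2g$ on $Z$, and of degree
$\geq\kappa-l$ on each $T_i$. Then $\phi$ extends to $S$.
\end{lem}
\begin{proof}
The obstruction to extending from $Y+jS_0$ to $Y+(j+1)S_0$ lies in
$H^1(S_0,\phi^*T_X(-Y))$. The bundle $\O(-Y)$ has degree $l-\kappa$ on $T_i$ and degree
$(\kappa-l)k$ on $Z$. So $\phi^*T_X(-Y)$ is globally generated on the tails and has $H^1=0$
on $Z$, and the obstruction group vanishes. The resulting formal morphism is algebraic by
Grothendieck's existence theorem.
\end{proof}

Let $E$ be a bundle on $Z$ with a local basis $(e_{ij})_j$ at each $t_i$, and let
$a=(a_{ij})$ be integers. We write $E[a]$ for the bundle that agrees with $E$ away from the
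$t_i$ and has local basis $(z^{-a_{ij}}e_{ij})_j$ at $t_i$. If the $a_{ij}$ differ by at
most $l$, it depends only on the bases modulo $z^l$.

\begin{lem}\label{hecke}
Let $\cE$ be a bundle on $S$ with isomorphisms
$\cE|_{lT_i}\simeq\bigoplus_ju^*\O(a_{ij})$, where the $a_{ij}$ differ by at most $l$. Give
$E=\cE|_Z$ local bases compatible with these splittings modulo $z^l$. Then the general
fibre satisfies $\cE_{\rm gen}\preceq E[a]$.
\end{lem}
\begin{proof}
Both bundles have degree $\deg E+\sum a_{ij}$. Twisting by a line bundle from $Z$ preserves
the hypothesis, so it suffices to compare $h^0$.

Let $b=\max a_{ij}$ and $\cG=\cE(b\sum T_i)$. The module $H^0(S,\cG)$ is free of rank
$h^0(\cE_{\rm gen})$, and its reduction modulo $s$ injects into $H^0(S_0,\cG)$. This in turn
injects into $H^0(Z,\cG)$, because $\cG|_{T_i}$ has no positive summand.

The $j$-th summand of $\cG|_{lT_i}$ is filtered by the line bundles $\O_{T_i}(a_{ij}-b+h)$,
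$0\leq h<l$. So its sections vanish to order $b-a_{ij}$ along $T_i$. Since $\cG|_Z$ has
local basis $z^{-b}e_{ij}$, every section of $\cG$ restricts on $Z$ to a section of $E[a]$.
\end{proof}

\begin{cor}\label{attach}
Let $f:\P^1\to X$ be very free, $Q$ a power of $p$, and $f_Q(t)=f(t^Q)$. Let $R_1,\dots,R_k$
be rational curves with $R_i(0)=f_Q(t_i)$ and $R_i^*T_X=\bigoplus_j\O(a_{ij})$. Suppose that
for some $1\leq l\leq Q$ the $a_{ij}$ are at least $1-l$ and differ by at most $l$, and that
$Qa_{\min}(f)\geq lk$. Then there is a rational curve $f'$ of class $Q[f]+\sum[R_i]$ with
\[f'^*T_X\preceq(f_Q^*T_X)[a].\]
Here the basis at $t_i$ is, modulo $z^l$, the constant basis of $T_{R_i(0)}X$ given by the
splitting.
\end{cor}
\begin{proof}
The map $f_Q$ is constant on the scheme $lt_i=Z\cap lT_i$. So it glues with the maps
$R_i\circ u$ to a morphism on $Z+l\sum T_i$. Apply Lemmas \ref{extend} and \ref{hecke}.
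\end{proof}

\section{The restricted tangent bundle}\label{tangent}
Let $\beta$ be the class of a very free rational curve, and $F_X$ the absolute Frobenius of
$X$. Put
\[\lambda(\beta)=\sup\left\{\frac{c_1(\cW)\cdot\beta}{p^i\,\rk\cW\,(-K_X\cdot\beta)}\ :\
i\geq0,\ 0\neq\cW\subset(F_X^i)^*T_X\right\}.\]
Up to normalization, this is Langer's invariant $L_{\max}(T_X)$ \cite{La}. We have
$\lambda(\beta)\geq1/m$, with equality exactly when $T_X$ is strongly semistable with respect
to $\beta$.

\begin{prop}\label{slope}
For every $\delta>0$ there is a very free rational curve $f$, of class a multiple of
$\beta$, with
\[a_{\max}(f)\leq(\lambda(\beta)+\delta)(-K_X\cdot f).\]
\end{prop}
\begin{proof}
For very free $f$, let $a(f)$ be the splitting type of $f^*T_X$, in decreasing order, divided
by $-K_X\cdot f$. Put $\Psi(a)=-\sum\log a_j$. Among the very free curves of class a multiple
of $\beta$, choose a sequence along which $\Psi(a(f))$ tends to its infimum. Generization does
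not increase $\Psi$, so we may assume that the splitting type is constant near each member. We
may also assume that $a(f)$ converges to some $a^*$. The entries of $a^*$ are positive, since
$\Psi$ stays bounded.

It suffices to prove $a^*_1\leq\lambda(\beta)$. Suppose not, and let
$\alpha_1>\dots>\alpha_h$ be the distinct entries of $a^*$. Then $h\geq2$, as
$\lambda(\beta)\geq1/m$. Take $f$ far out in the sequence, and put $E=f^*T_X$ and $D=\deg E$.
Grouping the summands by their limiting values gives a part
\[0\subset E_1\subset\dots\subset E_h=E\]
of the Harder--Narasimhan filtration. Let $\rho=\rk E_1$. The slope of $E_1$ exceeds
$\lambda(\beta)D$.

\underline{Step 1}: the fibre of $E_1$ is not determined by the point of $X$ (compare
\cite{Sh}).

Let $U\subset\Mor(\P^1,X)$ be an irreducible neighborhood of $f$ on which the type is constant.
The subbundles $E_1$ define a map from $U\times\P^1$ to the Grassmannian of $\rho$-planes in
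$T_X$. The closure $\Gamma$ of its image dominates $X$.

Suppose $\kk(\Gamma)$ is purely inseparable over $\kk(X)$. Then some $F_X^i$ factors rationally
through $\Gamma$. This gives a saturated subsheaf $\cW\subset(F_X^i)^*T_X$ of rank $\rho$, which
is a subbundle outside codimension 2. On a general member of $U$ it restricts to the $i$-th
Frobenius pullback of $E_1$. This contradicts the slope of $E_1$.

So the image of $U\times\P^1$ has at least two points over a general point of $X$. Replace $f$ by
a general member of $U$. Then through a general point of $f$ there is another member of $U$ whose
subspace $E_1$ at that point is different.

\underline{Step 2}: attaching these curves.

Fix $0<\theta<\alpha_h/2$. Take $Q$ large and $k/(Q+k)$ close to $\theta$, and apply Corollary
\ref{attach} with $l=D$ to $k$ curves $R_i$ from Step 1. At each point of attachment, choose a
basis of $T_X$ adapted both to the flag $(E_j)$ and to the Harder--Narasimhan flag of $R_i^*T_X$.
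It comes from a splitting of $R_i^*T_X$, and it extends to a local basis of $E$ adapted to the
$E_j$. We use the pullback of this local basis, which is constant modulo $z^Q$.

We obtain a curve $f'$ of class $(Q+k)[f]$ with
\[f'^*T_X\preceq E'\preceq\bigoplus E'_j/E'_{j-1}.\]
Here $E'$ is the modified bundle, and $E'_j$ is the saturation in it of the pullback of $E_j$. The
bundle $E'_j/E'_{j-1}$ lies between the pullback of $E_j/E_{j-1}$ and its twist by $D\sum t_i$. So
the degree of each summand has gone up by an amount between 0 and $kD$. In particular $f'$ is very
free.

Each tail adds to $\deg E'_j$ the sum of $\rk E_j$ of its own degrees, which is at most
$\deg E_j$. For $j=1$ the two subspaces differ, so the sum falls short by at least the gap between
the $\rho$-th and $(\rho+1)$-st degrees.

\underline{Step 3}: the limit.

Divide the degrees of $\bigoplus E'_j/E'_{j-1}$ by $(Q+k)D$. The resulting vector is
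$a(f)+\frac k{Q+k}y$ with all $|y_i|\leq1$. Pass to a limit along the sequence. We get a vector
$y$ with $|y_i|\leq1$ and $\Psi(a^*+\theta y)\geq\Psi(a^*)$. By Step 2, its partial sums
$Y_j=\sum_{i\leq\rk E_j}y_i$ satisfy
\[Y_j\leq0,\qquad Y_1\leq\alpha_2-\alpha_1,\qquad Y_h=0.\]
Taylor's formula and summation by parts give
\[\Psi(a^*+\theta y)-\Psi(a^*)\leq
\theta\sum_{j<h}Y_j\Bigl(\frac1{\alpha_{j+1}}-\frac1{\alpha_j}\Bigr)+C\theta^2
\leq-\theta\frac{(\alpha_1-\alpha_2)^2}{\alpha_1\alpha_2}+C\theta^2,\]
where $C$ depends only on $a^*$. For small $\theta$ this is negative, a contradiction.
\end{proof}

\section{Curves near a Frobenius cover}\label{frob}
Let $F:Z\to Z'$ be the relative Frobenius and $t_i'=F(t_i)$. Let $R_1,\dots,R_k$ be free
immersions of $\P^1$, and put
\[x_i=R_i(0),\qquad V_i=T_{x_i}X,\qquad v_i=R_i'(0).\]
Fix splittings $N_{R_i}=\bigoplus_{j=1}^r\O(a_{ij})$, with the summands in any order. They give
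bases $(e_{ij})_j$ of $V_i/v_i$. Fix $l\geq2$ with all $a_{ij}\leq l$.

Let $\psi:Z'\to X$ be constant with value $x_i$ on each scheme $lt_i'$. Assume that
$E=\psi^*T_X$ is a sum of line bundles of degree $\geq lk+3g+2$. Then $F^*E=V_i\otimes\O$ on
$lt_i$. Let $\nabla$ be the canonical connection on $F^*E$, for which local sections of $E$ are
horizontal.

Call $\xi\in H^0(F^*E(\sum t_i))$ \emph{admissible} if $z\xi\equiv v_i\bmod z^l$ at every $t_i$.
In that case the map
\[\nabla\xi:T_Z(-2\textstyle\sum t_i)\to F^*E\]
sends $z^2\partial_z$ to $-v_i$ modulo $z^l$. If it vanishes nowhere, its cokernel $N(\xi)$ is a
bundle, with the bases $e_{ij}$ modulo $z^l$.

\begin{prop}\label{linear}
Let $\xi$ be admissible with $\nabla\xi$ nowhere zero. Then there is an embedding $f:Z\to X$, over
an extension of $\kk$, of class $p[\psi]+\sum[R_i]$, with $H^1(f^*T_X)=0$ and
\[N_f\preceq N(\xi)[a].\]
\end{prop}
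\begin{proof}
The conormal bundle of $Z$ in $S$ is $s\O_Z(\sum t_i)$. So, using the projection $S\to Z$, the
formula $\psi F+s\xi$ defines a morphism $2Z\to X$. On
\[2Z\cap lT_i=\mathrm{Spec}\,\kk[z,u]/(z^l,u^2)\]
it equals $x_i+uv_i$, and therefore agrees with $R_i\circ u$. We get a morphism on
$2Z+l\sum T_i$, which extends to $\phi:S\to X$ by Lemma \ref{extend}.

We claim that the tangent lines of the general fibre extend to a subbundle
$\cL\subset\phi^*T_X$. Let $y$ be a local function on $X$.

At a point of $Z$ other than a node, with local coordinate $t$, we have
\[\phi^*y\equiv y\circ\psi F+s\langle dy,\xi\rangle\pmod{s^2}.\]
The first term has derivative zero, and the pullback of $dy$ is horizontal. So
$s^{-1}d\phi(\partial_t)$ is regular, and restricts on $Z$ to $\nabla\xi(\partial_t)$.

At a node, use the vertical vector field $\partial=z\partial_z-u\partial_u$. Since
$\phi^*y\equiv y(R_i(u))\bmod z^l$, we have
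\[\partial\phi^*y\equiv-u\,(y\circ R_i)'(u)\pmod{z^l}.\]
The left side is divisible by $u$, because $\phi|_Z$ has derivative zero. Hence
$u^{-1}d\phi(\partial)$ is regular and congruent to $-R_i'(u)$ modulo $z^l$. On the rest of $T_i$,
the relative differential of $\phi$ equals $dR_i$ modulo $s^l$.

These local sections vanish nowhere on $S_0$, which proves the claim. They also show that
$\cN=\phi^*T_X/\cL$ restricts to $N(\xi)$ on $Z$ and to $u^*N_{R_i}$ on $lT_i$. So the general fibre
$f$ is an immersion, and $N_f\preceq N(\xi)[a]$ by Lemma \ref{hecke}.

Finally, semicontinuity gives $H^1(f^*T_X(-D))=0$ for a fixed effective divisor $D$ of degree $g+2$
away from the $t_i$. The same then holds for every divisor of degree 2. So the generic deformation of
$f$ is an embedding \cite[II.1.8]{Ko}, and we replace $f$ by it.
\end{proof}

Call a very free rational curve $\psi_0$ \emph{slim} if
\[r\,a_{\max}(\psi_0)<-K_X\cdot\psi_0.\]
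We will apply Proposition \ref{linear} as follows. Fix a slim curve $\psi_0$ and generic free
immersions $R_i$. After small deformations, each $x_i$ lies on $\psi_0$. For $\nu\gg0$, Lemma
\ref{quot} gives a cover $Z'\to\P^1$ of degree $\nu$ that takes prescribed constant values on the
$lt'_i$. Let $\psi$ be its composite with $\psi_0$.

The summands of $E$ then have degree less than $\deg E/r$, by a margin proportional to $\nu$. So for
$\nu\gg0$:
\begin{itemize}
\item[$(\dagger)$] Lemma \ref{quot} applies to $E$, $M$ and $D=l\sum t'_i$, whenever $M$ has rank $r$
and is a direct sum of fixed bundles twisted by line bundles of degree $\deg E/r+O(1)$.
\end{itemize}

\section{Cases $p>2$ and $p=2$}\label{cases}
\begin{thm}\label{general}
Let $\beta,\gamma$ be classes of very free rational curves on $X$, and suppose
$\lambda(\beta)<1/r$. Fix $Z$. The following hold for all $\nu\gg0$.

(i) If $p>2$ or $g>0$, the class $\nu\beta+\gamma$ contains a balanced curve isomorphic to $Z$.

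(ii) If $p=2$, it contains a smooth rational curve whose normal summands differ in degree by at most
2. It contains a balanced one if some free rational curve, of class proportional to $\beta$, is
balanced but not perfectly balanced.

If instead $\lambda(\beta)>1/r$, then for $\nu\gg0$ the class $\nu\beta+\gamma$ contains no balanced
rational curve.
\end{thm}

We first prove the last assertion. Choose a saturated $\cW$ that witnesses $\lambda(\beta)>1/r$. For
$\nu\gg0$ a balanced rational curve $f$ of class $\nu\beta+\gamma$ is very free, so we may assume that
$\cW$ is a subbundle along it. Then $a_{\max}(f)$ exceeds $-K_X\cdot f/r$ by an amount growing
linearly in $\nu$. A summand of $f^*T_X$ of degree greater than 2 maps nontrivially to $N_f$, so $N_f$
cannot be balanced.

Now let $\lambda(\beta)<1/r$. Proposition \ref{slope} gives a slim curve $\psi_0$, of class
$\nu_0\beta$ say. Each class $i\beta+\gamma$ with $0\leq i<p\nu_0$ contains a generic very free
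embedding $R_1$. So it suffices to fix $R_1$ and treat the classes $p\nu[\psi_0]+[R_1]$ with
$\nu\gg0$.

\subsection{Proof for $p>2$}
Take $k=1$. Fix an integer $c$ with $pc\geq l+2g+1$ and $pc\geq r(p+l)$, and then take $\nu\gg0$. Let
$M=\bigoplus_{j=1}^rM_j$ be a sum of line bundles whose degrees differ by at most 1, with
$\deg M=\deg E-c$. By $(\dagger)$ there is a surjection $E\to M$ which, on $lt_1'$, kills $v_1$ and
sends $e_{1j}$ to a generator of $M_j$. Its kernel $L$ has degree $c$.

The admissible sections of $F^*L(t_1)$ form an affine space over $H^0(F^*L(-(l-1)t_1))$. So their
2-jets at any point $\tau\neq t_1$ are arbitrary. As $p\neq2$, a multiple zero of the derivative at
$\tau$ imposes two conditions. Hence, for a general such section $\xi_0$, the derivative
$\nabla\xi_0$ has $pc+2g$ simple zeros, none of them at $t_1$.

The degrees of the summands of $N_0=\bigoplus F^*M_j(a_{1j}t_1)$ differ by at most $p+l$. We can
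therefore partition the zeros of $\nabla\xi_0$ into divisors $D_1,\dots,D_r$ so that
\[N_1=\bigoplus F^*M_j(a_{1j}t_1+D_j)\]
is balanced. Choose $\xi_1\in H^0(F^*E(-(l-1)t_1))$ so that, at each point of $D_j$, the image of
$\nabla\xi_1$ in $F^*M$ spans $F^*M_j$. This prescribes a bounded number of 1-jets, so it is possible
for $\nu\gg0$.

The sections $\xi_\sigma=\xi_0+\sigma\xi_1$ are admissible. Projecting to $F^*M$ shows that the zeros
of $\nabla\xi_\sigma$ on $Z\times\{0\}$ are isolated in $Z\times\mathbb A^1$. So $\nabla\xi_\sigma$
vanishes nowhere for general $\sigma$.

Let $G\subset F^*E^\vee$ be the sheaf of covectors whose value on a fixed lift of $e_{1j}$ is
divisible by $z^{a_{1j}}$ for every $j$. Then $N(\xi_\sigma)[a]^\vee$ is the annihilator of
$\nabla\xi_\sigma$ in $G$. For a line bundle $A$, the series
\[\omega=\omega_0+\sigma\omega_1+\cdots\in H^0(G\otimes A)[[\sigma]]\]
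that annihilate $\nabla\xi_\sigma$ form a saturated submodule. They satisfy
\[\langle\omega_0,\nabla\xi_0\rangle=0,\qquad
\langle\omega_0,\nabla\xi_1\rangle+\langle\omega_1,\nabla\xi_0\rangle=0.\]
By the first equation, $\omega_0$ is a section of $N_0^\vee\otimes A$. By the second, evaluated at the
zeros of $\nabla\xi_0$, it is a section of $N_1^\vee\otimes A$. The degrees agree, so
$N(\xi_\sigma)[a]^\vee\preceq N_1^\vee$ for generic $\sigma$. Thus $N(\xi_\sigma)[a]$ is balanced for
general $\sigma\in\kk$, and Proposition \ref{linear} completes the proof.\qed

\subsection{Proof for $p=2$}
\begin{lem}\label{anyM}
Let $p=2$ and $B=F_*\O_Z/\O_{Z'}$. Let $M$ be as in $(\dagger)$, with
$\det M\simeq\det E\otimes B(\sum t_i')$ and with any local bases at the $t'_i$. Then there is an
admissible $\xi$ with $\nabla\xi$ nowhere zero and $N(\xi)[a]\simeq(F^*M)[a]$.
\end{lem}
\begin{proof}
The sheaf $B$ is a line bundle of degree $g-1$, and $d$ identifies $F^*B$ with $\Omega_Z$. Choose a
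surjection $E\to M$ which, on $lt_i'$, kills $v_i$ and sends the $e_{ij}$ to the given basis. Its
maximal minors form a nowhere vanishing section $\eta$ of $E\otimes B(\sum t_i')$ that spans the
kernel.

Multiplying one basis vector of $M$ by a unit multiplies $\eta|_{lt_i'}$ by that unit, and does not
change $(F^*M)[a]$. So we may arrange that $\eta=v_i\,dz/z^2$ on each $lt_i'$.

Locally, a section of $F^*E(\sum t_i)$ has the form $\zeta+z^{-1}\zeta'$, with $\zeta,\zeta'$ sections
of $E$. Its derivative is $\zeta'dz/z^2$. This gives an exact sequence
\[0\to E\to F_*\bigl(F^*E(\textstyle\sum t_i)\bigr)\xrightarrow{\nabla}E\otimes B(\sum t_i')\to0.\]
As $H^1(E(-l\sum t_i'))=0$, we can lift $\eta$ to a section $\xi$ whose component $\zeta$ vanishes on
each $lt_i'$. Then $\xi$ is admissible and $N(\xi)=F^*M$.
\end{proof}

Taking for $M$ a sum of line bundles and applying Proposition \ref{linear}, we get the following.

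\begin{cor}\label{parity}
Let $p=2$, let $\psi_0$ be slim, and let $R_i$ be generic free immersions with
$N_{R_i}=\bigoplus_j\O(a_{ij})$, in any order. Let $\nu\gg0$ and
$\gamma'=2\nu[\psi_0]+\sum[R_i]$. Let $b_1,\dots,b_r$ be integers differing by at most 2, with
\[\sum_jb_j=-K_X\cdot\gamma'+2g-2,\qquad b_j\equiv\sum_ia_{ij}\pmod2.\]
Then there is an embedding $f$ of $Z$, of class $\gamma'$, with $N_f\preceq\bigoplus A_j$ for line
bundles $A_j$ of degree $b_j$.\qed
\end{cor}

Such $b_j$ always exist. The displayed conditions are compatible modulo 2, and a solution minimizing
$\sum b_j^2$ has differences at most 2. Taking $k=1$ proves the first assertion of (ii).

For the second, let $R$ be the given curve. The degrees of $N_R$ reduce to a nonconstant vector in
$\mathbb F_2^r$. A sum of two permutations of this vector can be zero, or any vector of weight 2.
Choose an even $k_0\geq r$ such that $k_0[R]$ is a multiple of $2[\psi_0]$. Attach $R_1$ and $k_0$
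copies of $R$. By varying the orders of their summands, we can change the parities of the $b_j$ by any
vector of even weight. In particular we can reach the parities of the balanced bundle of the required
degree. This proves (ii).

It remains to prove (i) for $p=2$ and $g>0$. There is a bundle $M_0$ on $Z'$, of rank 2 and degree 1,
with $F^*M_0$ semistable. We recall the argument (cf.\ \cite{JX}). If $M_0$ is stable and $F^*M_0$ is
not semistable, there is a nonzero map $F^*M_0\to A$ with $A$ a line bundle of degree 0. The adjoint
$M_0\to F_*A$ is injective, because line bundle quotients of $M_0$ have positive degree. Its colength
is $g-2$. So such $M_0$ do not exist if $g=1$, and otherwise depend on at most $3g-4$ parameters.
Stable bundles depend on $4g-3$.

Now take $k=1$ and integers $b_j\in\{b,b+1,b+2\}$ as in Corollary \ref{parity}. Pair off indices
$j,j'$ with $b_j=b$ and $b_{j'}=b+2$ until one kind is used up. For each pair, replace the two
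corresponding summands of $M$ by a rank 2 bundle, as follows. Take a twist $M'$ of $M_0$ of the odd
degree $b+1-a_{1j}$, with a local basis $e,e'$ at $t_1'$. Modify it to have the basis $e$,
$z^{a_{1j'}-a_{1j}}e'$. This makes sense on $Z'$ because the exponent is even.

The corresponding summand of $(F^*M)[a]$ is $F^*M'(a_{1j}t_1)$, which is semistable of slope $b+1$. We
can correct $\det M$ by twisting one summand by a line bundle of degree 0. Then $(F^*M)[a]$ is balanced
by \S\ref{bal}. Lemma \ref{anyM} and Proposition \ref{linear} complete the proof of Theorem
\ref{general}.\qed

\section{Complete intersections}\label{cisec}
Let $X\subset\P^n$ be a smooth complete intersection of dimension $m\geq3$, with equations of degrees
$d_j\geq2$. Assume that its index $\iota=n+1-\sum d_j$ is positive. Then
$\mathrm{Pic}\,X=\mathbb Z\cdot\O(1)$ and $\iota\leq m$. The Jacobian matrix $J$ gives exact sequences
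\[0\to\cT\to\O(1)^{n+1}\xrightarrow{J}N_X=\bigoplus\O(d_j)\to0,\qquad
0\to\O\xrightarrow{x}\cT\to T_X\to0.\]
The Hessians of the equations define a bilinear map on $\cT$, which descends to the \emph{second
fundamental form}
\[\II:T_X\otimes T_X\to N_X.\]
This is the differential of the Gauss map. It vanishes exactly when the trivial connection on
$\O^{n+1}$ preserves $\cT(-1)$. It is nonzero for general $X$, and alternating when $p=2$.

\begin{thm}\label{ci}
Let $p\geq0$, suppose $X$ contains a free rational curve, and let $Z$ be a smooth projective curve of
genus $g$.

(i) Unless $p=2$, $g=0$ and $\II=0$, the variety $X$ contains a balanced curve isomorphic to $Z$ of
every sufficiently large degree.

(ii) Let $p=2$ and $\II=0$. Then every summand of the normal bundle of an immersed rational curve of
degree $e$ has degree $\equiv e\bmod2$. For every $e\gg0$ there is a smooth rational curve of degree
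$e$ with normal bundle
\[\O(b+2)^\rho\oplus\O(b)^{r-\rho},\qquad
b\equiv e\bmod2,\quad0\leq\rho<r,\quad rb+2\rho=\iota e-2.\]
Thus, for $e\gg0$, a balanced rational curve of degree $e$ exists if and only if
$\iota e-2\equiv re\bmod2r$.
\end{thm}

A family of curves passes \emph{separably} through $q$ general points if its $q$-fold evaluation map to
$X^q$ is dominant and separable.

\begin{cor}\label{interp}
In case (i), for $e\gg0$, a family of smooth curves of degree $e$ and genus $g$ passes separably through
$q$ general points of $X$ if and only if
\[(m-1)q\leq\iota e+(m-3)(1-g).\]
In particular, for $g=0$ and $q\gg0$ the least degree of such a family is
\[\left\lceil\frac{(m-1)(q-1)+2}{\iota}\right\rceil.\]
In case (ii), the greatest $q$ attained by smooth rational curves of degree $e\gg0$ is $b+1$.
\end{cor}
\begin{proof}[Proof of Corollary]
Let $q\geq1$ and let $D\subset C$ be a general effective divisor of degree $q$. If $H^1(N_C(-D))=0$, the
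Hilbert scheme and the evaluation map are smooth at $(C,D)$. Conversely, separability makes
$H^0(N_C)\to N_C|_D$ surjective for the general member, so $H^1(N_C(-D))=H^1(N_C)$. By duality, all
sections of $N_C^\vee\otimes\Omega_C$ then vanish on $D$, so both groups are zero. The condition is
therefore $H^1(N_C(-D))=0$. Since $\O(D)$ is a general line bundle when $q\geq g$, the assertions follow
from the Theorem.
\end{proof}

\begin{example}
Let $p=2$ and let $X=\{P=0\}$ be a hypersurface of degree $d$. Then $\II=0$ if and only if
$P=\sum x_iG_i^2$ for some forms $G_i$. Indeed, if $\II=0$, the subbundle $\O(1-d)\subset\O^{n+1}$
spanned by the gradient is horizontal. By Cartier descent, $d$ is odd and every
$\partial P/\partial x_i$ is a square. Euler's formula gives the claim, and the converse is clear.

So all Fermat hypersurfaces of odd degree are exceptional. For the Fermat cubic we have $\iota=r$, and
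there is no balanced rational curve of any degree. Yet it has free curves, as one sees on a smooth cubic
surface section. Hence it contains balanced curves of every positive genus.
\end{example}

The stability statement in the next lemma is of a familiar kind, cf.\ \cite{No}.

\begin{lem}\label{vanish}
For $0<j<m$ and $a<p^ij$ we have $H^0\bigl(((F_X^i)^*\Omega_X^j)(a)\bigr)=0$, and $T_X$ is strongly
semistable. If $m\geq4$, then $H^1(\wedge^2\cT^\vee)=0$.
\end{lem}
\begin{proof}
The bundle $\wedge^j\cT^\vee$ has a resolution of length $j$. Its $h$-th term is the $h$-th divided power
of $N_X^\vee$ tensored with $\wedge^{j-h}(\O(-1)^{n+1})$. All terms are sums of line bundles, so they have
no intermediate cohomology, and this persists under Frobenius pullback. The last assertion follows. It
also follows that the sections of $((F_X^i)^*\wedge^j\cT^\vee)(a)$ come from copies of $\O(a-p^ij)$. As
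$\Omega_X^j\subset\wedge^j\cT^\vee$, this gives the first assertion.

Let $\cW\subset(F_X^i)^*T_X$ be saturated of rank $\rho<m$, with determinant $\O(w)$. It gives a nonzero
section of $((F_X^i)^*\Omega_X^{m-\rho})(p^i\iota-w)$. Hence
$w\leq p^i(\iota-m+\rho)\leq p^i\iota\rho/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
First let $p>0$. A smooth projective variety with Picard group $\mathbb Z$, a free rational curve, and no
global forms of positive degree is separably rationally connected (\cite[Theorem 3]{ST}, see also
\cite{Ti}). By Lemma \ref{vanish} this applies to $X$. So a very free curve passes through every point
\cite[IV.3.9]{Ko}, and $\lambda(\beta)=1/m<1/r$.

The variety $X$ contains a line. Take a very free curve $f$ meeting it, and attach the line by Corollary
\ref{attach} with $Q\gg0$. The result is very free, of degree $Q\deg f+1$, which is prime to $\deg f$. By
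gluing, there are very free curves of all large degrees. So finitely many progressions $\nu\beta+\gamma$
cover all large degrees, and Theorem \ref{general}(i) proves the result when $p>2$ or $g>0$. Three cases
remain.

\underline{Case 1}: $p=2$, $g=0$, $\II=0$.

Let $x(t)$ be the coordinate vector of an immersion $f$ of degree $e$. Since $x''=0$, the trivial
connection preserves the span of $x$ and $x'$. It also preserves $f^*(\cT(-1))$. So the quotient
$N_f(-e)$ has a connection, and its summands have even degree. This obstruction is known for $\P^n$
\cite{LV}, and related ones for Gauss maps of rank zero appear in \cite{FFK}. Theorem \ref{general}(ii)
gives curves whose summands differ by at most 2, and these must have the stated type.

\underline{Case 2}: $p=2$, $g=0$, $\II\neq0$.

By Theorem \ref{general}(ii), it suffices to find one free curve that is balanced but not perfectly
balanced. For $m\geq4$ this is Proposition \ref{odd} below. For $m=3$ and $\iota$ odd, take a curve of
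large odd degree whose two summands differ by at most 2. Their sum is odd, so they differ by 1.

For $m=3$ and $\iota=2$ no such curve exists, and we use Corollary \ref{parity} directly. Glue a very free
curve of odd degree to a cover, of large even degree, of a slim curve. By \eqref{glue} we get a slim curve
$\psi_0$ of odd degree $e_0$. Choose $R_1$ in any given degree class modulo $2e_0$. Its two normal degrees
have the same parity. Lemma \ref{conic} below gives a conic with normal bundle $\O(1)^2$. Attaching $e_0$
copies of it preserves the degree modulo $2e_0$ and reverses both parities. So, with or without the conics,
we can take $b_1=b_2=e-1$.

\underline{Case 3}: $p=0$.

Spread out $X$, $Z$ and a free curve over a finitely generated subring of $\kk$. Choose a closed point of
good reduction and odd residue characteristic. On its geometric fibre we have constructed balanced
embeddings $f$ of all large degrees, with $H^1(f^*T_X)=0$. The relative space of morphisms is smooth over the
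base at such an $f$, and being a balanced embedding is an open condition. So these embeddings lift to $X$.
\end{proof}

\section{The second fundamental form in characteristic 2}\label{two}
In this section $p=2$, and $X$ is a separably rationally connected complete intersection as in
\S\ref{cisec}, with $\II\neq0$.

\begin{prop}\label{odd}
If $m\geq4$, then $X$ contains a very free immersed rational curve with normal bundle
$\O(2b+2)^{r-2}\oplus\O(2b+1)^2$ for some $b$.
\end{prop}
\begin{proof}
We will make $N(\xi)$ equal to $\O(2b+2)^{r-1}\oplus\O(2b)$, and show that $\II$ deforms this bundle to first
order.

\underline{Step 1}: a cohomology class on $X$.

Embed $\wedge^2\cT^\vee$ in $\cHom(\wedge^2T_X,\cT)$ by sending $\omega$ to
\[u\wedge v\mapsto\omega(u,v)x+\omega(v,x)u+\omega(x,u)v.\]
Let $\cB$ be the quotient. Then $\cB=\cHom(\wedge^2T_X,T_X)/\Omega_X$, and $\cB^\vee$ is the kernel of the
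contraction $\wedge^2T_X\otimes\Omega_X\to T_X$. There is an exact sequence
\[0\to\cB\to\Omega_X^2(1)^{n+1}/\wedge^2\cT^\vee\to\cHom(\wedge^2T_X,N_X)\to0.\]
By Lemma \ref{vanish} the middle term has no sections. So the coboundary $\alpha\in H^1(X,\cB)$ of $\II$ is
nonzero.

\underline{Step 2}: restriction to a curve.

Fix a small $\delta>0$. Let $\mathcal C$ be the set of very free curves $\psi$ with
$a_{\max}\leq(1+\delta)a_{\min}$ whose degree is a sufficiently large multiple of $r$. It is nonempty by
Proposition \ref{slope}, and closed under gluing by \eqref{glue}. For $\psi\in\mathcal C$, write
$E=\psi^*T_X$ and $\deg E=r(b+1)$. The summands of $E$ have degree close to $rb/(r+1)$. As $r\geq3$, we may
assume
\begin{equation}\label{ineq}
\begin{gathered}
a_{\max}<\min(b,2a_{\min}),\qquad3a_{\min}\geq2b+2,\\
\frac b2+3\leq\frac{\deg E-b}{r}\leq a_{\min}-1.
\end{gathered}
\end{equation}

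We claim that $\psi^*\alpha\neq0$ for some $\psi\in\mathcal C$. Suppose not, and view $\alpha$ as an affine
bundle over $X$. The summands of $\psi^*\cB$ have degree at most $a_{\max}-2a_{\min}<0$. So every
$\psi\in\mathcal C$ lifts uniquely to this affine bundle.

Let two members of $\mathcal C$ meet, and let $\phi:S\to X$ smooth their union. The class $\phi^*\alpha$
vanishes on the general fibre. Moreover $H^1(S,\phi^*\cB)$ is torsion free, because $H^0(S_0,\phi^*\cB)=0$. So
$\phi^*\alpha=0$, and the two lifts agree at the meeting point.

Let $U\subset\Mor(\P^1,X)$ be a nonempty open subset contained in $\mathcal C$. By base change, the lifts form a
morphism on $U\times\P^1$. It is constant on the fibres of the smooth evaluation map, so it descends to a
section of the affine bundle over an open subset of $X$. That subset contains a complete curve, so its
complement has codimension at least 2. The section therefore extends to $X$, contradicting Step 1.

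Fix $\psi$ with $\psi^*\alpha\neq0$. By duality, we regard $\alpha$ as a nonzero functional on
$H^0((\psi^*\cB^\vee)(-2))$. From now on, all twists are on $\P^1$.

\underline{Step 3}: choice of the tangent direction.

For a surjection $w:E\to\O(b)$, let $E_w$ be its kernel. Call $(w,\eta)$ \emph{good} if $\eta:\O(1)\to E_w$ is a
subbundle with quotient $\O(b+1)^{r-1}$. We claim that there are a good pair and a map
$v:\O(b+1)\to E_w/\eta$ with
\begin{equation}\label{nonzero}
\alpha(\eta\wedge v\otimes w)\neq0.
\end{equation}

Suppose not. By \eqref{ineq} and Lemma \ref{quot}, applied to the duals, $E_w$ is balanced for general $w$. Fix
such a $w$, and let $P$ be the balanced bundle of rank 2 and degree $b+2$. By Lemma \ref{quot}, $E_w$ is an
extension of $\O(b+1)^{r-1}$ by $\O(1)$, and $P$ is an extension of $\O(b+1)$ by $\O(1)$. By openness, a general
extension of the first kind is isomorphic to $E_w$, and the preimage in it of the first summand is isomorphic to
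$P$.

Hence $(w,u\eta_0)$ is good for general maps $\eta_0:\O(1)\to P$ and $u:P\to E_w$. Let $v$ be induced by $u$ on
$P/\eta_0$. Then $\eta\wedge v=\wedge^2u$, so $\alpha(\wedge^2u\otimes w)=0$ for all $u$. By \eqref{ineq},
$\cHom(P,E_w)$ is globally generated, so the $\wedge^2u$ span $H^0((\wedge^2E_w)(-b-2))$. Thus
\[\alpha\bigl(H^0((\wedge^2E_w)(-b-2))\otimes w\bigr)=0.\]
By continuity, this holds for every surjection $w$ with $H^1((\wedge^2E_w)(-b-2))=0$.

Take any splitting $E=\bigoplus\O(a_i)e_i$ and four distinct indices $i,j,h,h'$. Let
$w=\varphi e_h^*+\varphi'e_{h'}^*$, with $\varphi,\varphi'$ coprime forms. The summands of $\wedge^2E_w$ have
degree at least $3a_{\min}-b\geq b+2$, so the vanishing applies to $w$. Letting $\varphi$ and $\varphi'$ vary, we
see that $\alpha$ kills all sections of the summand $e_i\wedge e_j\otimes e_h^*$.

If $a_j\leq a_h$, apply this to the splitting with $e_j+\chi e_h$ in place of $e_j$, where $\chi$ is any form of
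degree $a_h-a_j$. Then $e_h^*$ becomes $e_h^*-\chi e_j^*$. Expanding, we find that $\alpha$ also kills all sections
of the line subbundle spanned by
\[e_i\wedge e_h\otimes e_h^*-e_i\wedge e_j\otimes e_j^*.\]
These two kinds of sections span $H^0((\psi^*\cB^\vee)(-2))$. This contradiction proves \eqref{nonzero}.

\underline{Step 4}: the deformation.

Put $M=E/\eta\simeq\O(b+1)^{r-1}\oplus\O(b)$. Let $F(t)=t^2$, regard $\eta$ as a section of $E(-\infty)$, and put
$\xi=tF^*\eta$. Then $\nabla\xi=F^*\eta\,dt$. The proof of Proposition \ref{linear}, with $k=0$, gives a family
$\phi\equiv\psi F+s\xi\bmod s^2$ and a bundle $\cN$ with special fibre $F^*M$. The general fibre of $\cN$ is the
normal bundle of an immersion. By semicontinuity, it is either isomorphic to $F^*M$ or of the required type. In
the first case, $F^*v$ extends to a section of $\cN(-2b-2)$. We show that it does not.

Let $y$ be the coordinate vector of $\psi$, of degree $e$, and lift $\eta$ to $\hat\eta:\O(1)\to\psi^*\cT$. After
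scaling, the coordinate vector of $\phi$ has the form
\[x=A_0+stA_1,\qquad A_0\equiv y\bmod s^2,\qquad A_1\equiv\hat\eta\bmod s,\]
where $A_0$ and $A_1$ are functions of $t^2$ and $s$. The tangent lines are spanned by $A_0$ and $A_1$. So $\cN$
is the kernel of
\[J(x):F^*\cM\to\phi^*N_X,\qquad
\cM=\operatorname{coker}\bigl((A_0,A_1):\O\oplus\O(1)\to\O(e)^{n+1}\bigr).\]
With $H$ the Hessian at $y$, we have $J(x)\equiv J(y)+stH(\hat\eta,\cdot)\bmod s^2$.

Since $F_*\O=\O\oplus t\O(-1)$, an extension of $F^*v$ has the form $v_0+stv_1$. Here $v_0$ is a section of
$\cM(-b-1)$ that extends $v$, and $v_1$ is a section of $\cM(-b-2)$. The part of the equation $J(x)(v_0+stv_1)=0$
that is odd in $t$ and linear in $s$ reads
\[J(y)v_1|_{s=0}=\II(\eta,v).\]
So $\II(\eta,v)$ lifts in the sequence
\[0\to M\to\cM|_{s=0}\to\psi^*N_X\to0,\]
twisted by $\O(-b-2)$. Its coboundary in $H^1(M(-b-2))$ is therefore zero. But $w$ maps that coboundary to
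$\alpha(\eta\wedge v\otimes w)\in H^1(\O(-2))$. This contradicts \eqref{nonzero}.
\end{proof}

\begin{lem}\label{conic}
If $m=3$ and $\iota=2$, then $X$ contains a smooth conic with normal bundle $\O(1)^2$.
\end{lem}
\begin{proof}
\underline{Case 1}: $X=\{P=0\}$ is a cubic.

Suppose there is no such conic, and let $\Sigma=\{x_0=0\}$ be a smooth hyperplane section. Its normal sequence in
$X$ has a class
\[\epsilon\in H^1(T_\Sigma(-1))=H^1(\Omega_\Sigma)=\mathrm{Pic}\,\Sigma\otimes\kk.\]
For a smooth curve $C\subset\Sigma$, the intersection number $\epsilon\cdot C\in H^1(\Omega_C)$ is the class of
\[0\to N_{C/\Sigma}\to N_{C/X}\to\O_X(1)|_C\to0.\]
This sequence splits for plane sections. It splits for conics by assumption, since the nonsplit extension of
$\O(2)$ by $\O$ is $\O(1)^2$. These curves generate the unimodular lattice $\mathrm{Pic}\,\Sigma$, so $\epsilon=0$.

A splitting lifts to a constant vector transverse to $x_0=0$, because $H^1(\O_\Sigma(-1))=0$. In suitable
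coordinates this vector is $\partial/\partial x_0$, so $\partial P/\partial x_0$ vanishes on $\Sigma$. In
characteristic 2 this derivative has no term linear in $x_0$, so it equals $cx_0^2$. Here $c\neq0$, since otherwise
the partials of $P$ would have a common zero.

Thus the span of the five partials contains the square of a general linear form. So it is the space of all
squares, and $\II=0$, a contradiction.

\underline{Case 2}: $X$ is the base locus of a pencil of quadrics in $\P^5$.

The singular locus of a member is a linear space disjoint from $X$, so it is at most a point. We claim that some
member is smooth. Otherwise the vertices trace a complete curve $\Gamma$ disjoint from $X$. Let $V$ be the
2-dimensional space of equations. At a point of $\Gamma$, the kernel of the surjection $V\otimes\O\to\O(2)$ is the
quadric with that vertex. So the gradient map $V\otimes\O\to\O(1)^6$ factors through $\O(2)$ on $\Gamma$, and must
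vanish there.

The common kernel of the polar forms therefore contains a line, which misses $X$. So we can write the equations as
$x_0^2+q_0$ and $x_1^2+q_1$, with $q_0,q_1$ forms in $x_2,\dots,x_5$. Some nontrivial combination of the polar
forms of $q_0$ and $q_1$ has a nonzero kernel vector. Solving for $x_0$ and $x_1$ gives a singular point of $X$.
This contradiction proves the claim.

A smooth conic on a smooth hyperplane section is free, so it moves in a 4-dimensional family. The plane of each
conic lies in a unique member of the pencil. The finitely many singular members contain only 3-dimensional
families of planes. So some smooth conic $C$ spans a plane $\Pi$ in a smooth member $Q$. Then
$N_{C/X}=N_{\Pi/Q}|_C$ is the kernel of the map $\O(2)^3\to\O(4)$ on $\P^1$ given by a basis of $H^0(\O(2))$. This
kernel is $\O(1)^2$.
\end{proof}

\end{document}
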